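\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\ee{\varepsilon}
\def\tr{{\sf T}}
\def\zs{z_{\rm sw}}
\def\gl{g_{\rm lift}}
\def\dl{\Delta\ell}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\myStep}[1]{\medskip\noindent{\bf Step #1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the skew sawtooth approximation near shrinking points of piecewise-linear continuous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shrinking point of a piecewise-linear continuous map on $\mathbb{R}^N$ is flanked by sectors of parameter space in which, by a theorem of Simpson, a return map is close to a skew sawtooth circle map. We give a short proof of this theorem that starts from the definitions. The centre manifold is parametrised by time, so that the long passage along it becomes an exact translation. The slopes of the circle map then come from a ratio of two speeds, its kink is located by continuity, and its vertical displacement is a difference of two transit times. The proof covers both signs of the determinant $a$ that orients the unfolding. For $a>0$, a case that the original proof omits, the coordinate and the itinerary in the original statement need a correction, which we supply.
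\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:intro}

This paper concerns maps on $\mathbb{R}^N$, $N \ge 2$, of the form
\begin{equation}
f(x;\xi) = \begin{cases}
f^L(x) = A_L x + B, & s(x) \le 0, \\
f^R(x) = A_R x + B, & s(x) \ge 0,
\end{cases}
\qquad s(x) = e_1^\tr x ,
\label{eq:f}
\end{equation}
where $A_R = A_L + C e_1^\tr$, so that $f$ is continuous, and $A_L$, $B$, $C$ are $C^2$ functions of a parameter $\xi \in \mathbb{R}^2$. Such maps are the local models for border-collision bifurcations \cite{DiBu08}. Their mode-locking regions pinch to zero width at {\em shrinking points}, which were observed for circle maps in \cite{YaHa87} and unfolded for (\ref{eq:f}) in \cite{SiMe09,SiMe10}.

Simpson \cite{Si17} described sequences of mode-locking regions, indexed by an integer $k$, that accumulate on a shrinking point. In \cite{Si18} he used them to divide nearby parameter space into sectors. He showed that in each sector a return map is approximated by a {\em skew sawtooth map} $g = \gl \bmod 1$ on $[0,1)$, where
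\begin{equation}
\gl(z) = \begin{cases}
w + \zs + a_L (z - \zs), & z \le \zs, \\
w + \zs + a_R (z - \zs), & z \ge \zs,
\end{cases}
\qquad \zs = \frac{a_R - 1}{a_R - a_L} .
\label{eq:g}
\end{equation}
For the dynamics of this family see \cite{CaGa96}.

The proof in \cite{Si18}, the only one we know of, treats the ingredients of the return map one at a time. It needs asymptotic formulas for the $k^{\rm th}$ power of the critical eigenvalue, for both ends of a fundamental domain, and for the gap between consecutive mode-locking regions. Many of the underlying calculations are imported from \cite{Si17}. None of these three formulas is needed if position on the centre manifold is measured by time. The map (\ref{eq:g}) then emerges from three observations.
\begin{enumerate}
\item A passage along the centre manifold rescales small displacements by the ratio of the speeds at its two ends. This gives the slopes.
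\item Continuity of $f$ forces the return map to have degree one. This gives the kink.
\item At distance $r$ from the shrinking point, the transit time is $1/r$ times a Lipschitz function of $r$. This gives $w$.
\end{enumerate}

Time coordinates are classical in the study of saddle-node bifurcations \cite{NePa83}. Passage times were also used by Parkhe \cite{Pa13}, by Glendinning, Ma and Montaldi \cite{GlMa25}, and by Glendinning \cite{Gl25} to differentiate the rotation number of a circle map at a rigid rational rotation, which is the one-dimensional analogue of a shrinking point. The centre manifold, the return map and the symbolic framework are those of \cite{Si17,Si18}. The few identities we need from that framework are credited where they occur and are proved again.

The paper is arranged as follows. Definitions and the theorem are given in \S\ref{sec:results}. In \S\ref{sec:algebra} we compute some constants at the shrinking point. The time coordinate is introduced in \S\ref{sec:time}, and the proof is completed in \S\ref{sec:return}. Some closing comments are made in \S\ref{sec:conc}. Numbered results of \cite{Si17,Si18} refer to the arXiv versions.

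%=====================================================================
\section{Main results}
\label{sec:results}

We recall shrinking points in \S\ref{sub:shr}, sectors in \S\ref{sub:sectors} and the return map in \S\ref{sub:F}. The theorem is stated in \S\ref{sub:theorem}.

\subsection{Shrinking points}
\label{sub:shr}

For a word $\cU = \cU_0 \cU_1 \cdots$ in the symbols $L$ and $R$, let $f^{\cU}$ be the affine map that applies $f^{\cU_0}$, then $f^{\cU_1}$, and so on. Its matrix part is $M_{\cU}$. Indices are taken modulo the length of the word. We write $\cU^{(i)}$ for the cyclic shift that starts at $\cU_i$, and $\cU^{\ol{i}}$ for the word with the $i^{\rm th}$ symbol flipped. A {\em $\cU$-cycle} is a periodic sequence with $x_{i+1} = f^{\cU_i}(x_i)$. It is {\em admissible} if $s(x_i) \le 0$ whenever $\cU_i = L$, and $s(x_i) \ge 0$ whenever $\cU_i = R$.

For coprime $0<m<n$, the word $\cF[\ell,m,n]$ has length $n$, and its $i^{\rm th}$ symbol is $L$ exactly when $(im \bmod n) < \ell$. Fix $\cS = \cF[\ell,m,n]$ with $2 \le \ell \le n-2$, and let $d \in \{1,\ldots,n-1\}$ be the inverse of $m$ modulo $n$. The $L$'s of $\cS$ are at $0,d,\ldots,(\ell-1)d$, so
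\begin{equation}
\cS^{(-d)} = \cS^{\ol{0}\,\ol{\ell d}}, \qquad
\big( \cS^{\ol{0}} \big)^{(d)} = \cS^{\ol{(\ell-1)d}} .
\label{eq:shift}
\end{equation}

At an {\em $\cS$-shrinking point} we have $a = \det(I - M_{\cS^{\ol{0}}}) \ne 0$, the unique $\cS^{\ol{0}}$-cycle $\{y_i\}$ is admissible, and $t_i = s(y_i)$ vanishes exactly for $i = 0$ and $i = \ell d$. (The definition in \cite{Si18} has two more genericity conditions, which we do not use.) Thus
\begin{equation}
t_d < 0, \qquad t_{(\ell-1)d} < 0, \qquad t_{(\ell+1)d} > 0, \qquad t_{-d} > 0 .
\label{eq:signs}
\end{equation}
At such a point $M_{\cS}$ has the eigenvalue $1$, see \S\ref{sub:edges}. Let $\rho_2,\ldots,\rho_N$ be its other eigenvalues, $\rho_{\rm max} = \max |\rho_i|$, and $c = \prod (1-\rho_i)$. We assume $\rho_{\rm max} < 1$, so the eigenvalue $1$ is simple and $c > 0$.

For nearby $\xi$, let $\eta$ and $\nu$ be the values of $s$ at the points of the $\cS^{\ol{0}}$-cycle with indices $0$ and $\ell d$. We assume that $J = \partial(\eta,\nu)/\partial \xi$ is invertible at the shrinking point, and define $(r,\theta)$ by
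\begin{equation}
\eta = \left| \frac{c t_d}{a} \right| r \cos\theta, \qquad
\nu = \left| \frac{c t_{(\ell-1)d}}{a} \right| r \sin\theta .
\label{eq:polar}
\end{equation}
All angles below lie in the quadrant $a \cos\theta < 0 < a \sin\theta$, on which $|\tan\theta|$ is decreasing.

For $i \in \{ 0, (\ell-1)d, \ell d, -d \}$, let $u_i^\tr$ and $v_i$ be the left and right eigenvectors of $M_{\cS^{(i)}}$ for the eigenvalue $1$, with $u_i^\tr v_i = e_1^\tr v_i = 1$. At the shrinking point define
\begin{equation}
\begin{aligned}
\kappa_{-1} &= u_{\ell d}^\tr v_{(\ell-1)d}, &
\tan\theta_{-1} &= \frac{t_{(\ell+1)d}}{t_{(\ell-1)d} |\kappa_{-1}|}, \\
\kappa_i &= u_0^\tr M_{\cS^{\ol{\ell d}}}^i v_{-d}, &
\tan\theta_i &= \frac{t_d}{t_{-d} |\kappa_i|} \qquad (i \ge 0).
\end{aligned}
\label{eq:kappa}
\end{equation}
These are the quantities $\kappa_i^+$ and $\theta_i^+$ of \cite{Si18}.

\subsection{Sectors}
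\label{sub:sectors}

Fix $\dl \ge 0$ such that $\kappa_{\dl}$ and $\kappa_{\dl-1}$ are nonzero and not both negative. Let $\theta_{\rm min} \le \theta_{\rm max}$ be the angles $\theta_{\dl}$ and $\theta_{\dl-1}$ in increasing order. Put $n^+ = n-d$, $m^+ = (m n^+ + 1)/n$ and $\ell^+ = \lceil \ell n^+/n \rceil$, and let
\[
\cG_k = \cF[k\ell + \ell^+ + \dl,\ km + m^+,\ kn + n^+], \qquad
j = (\ell d \bmod n) + n \dl .
\]
In \cite{Si18} the word $\cG_k$ is denoted $\cG^+[k,\dl]$.

Between $\theta_{\rm min}$ and $\theta_{\rm max}$, the mode-locking region associated with $\cG_k$ has two boundaries. On the {\em first boundary} there is a $\cG_k$-cycle $\{x_i\}$ with $s(x_0) = 0$. On the {\em second boundary} there is one with $s(x_{j-n}) = 0$. Let $r_k(\theta)$ be the smaller of their two radii, so that $r = r_k(\theta)$ is the {\em inner boundary}. The sector $\Sigma^+_{k,\dl}$ is the region between $r = r_{k+1}(\theta)$ and $r = r_k(\theta)$, closed off by two line segments near the angles $\theta_{\rm min}$ and $\theta_{\rm max}$. In it we use the coordinate
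\[
\delta = \frac{1}{k} \left( 1 - \frac{r}{r_k(\theta)} \right).
\]
The theorem assumes that this sector is well-defined in the sense of \cite[\S 2.4]{Si18}. Of the description given there we use only the following.
\begin{itemize}
\item[(S1)] At the angles that occur in the sector, the radii of both boundaries lie between fixed positive multiples of $1/k$.
\item[(S2)] In the sector, $\delta = \cO(k^{-2})$ and $\theta$ is within $\cO(1/k)$ of $[\theta_{\rm min},\theta_{\rm max}]$.
\item[(S3)] For fixed $\theta \in (\theta_{\rm min},\theta_{\rm max})$ and large $k$, the cycle on the inner boundary is admissible.
\end{itemize}
Property (S3) is needed only when $\kappa_{\dl} \kappa_{\dl-1} < 0$.

\subsection{The return map}
\label{sub:F}

Write $P = f^{\cS^{(-d)}}$ and $M = M_{\cS^{(-d)}}$. Near the shrinking point, $M$ has a simple eigenvalue $\lambda$ near $1$, with left and right eigenvectors normalised by $\omega^\tr \zeta = e_1^\tr \zeta = 1$. Since $I-M$ is invertible on $\ker \omega^\tr$, exactly one line $W^c$ with direction $\zeta$ is invariant under $P$. This is the centre manifold. Let $x^{\rm int}$ be its intersection with $s = 0$, and put
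\[
v(h) = x^{\rm int} + h \zeta, \qquad
u(x) = \omega^\tr (x - x^{\rm int}), \qquad
q(x) = x - v(u(x)).
\]
All of these depend on $\xi$ in a $C^2$ fashion. With $\mu = u(P(x^{\rm int}))$ and $p(h) = \lambda h + \mu$,
\begin{equation}
u(P(x)) = p(u(x)), \qquad q(P(x)) = M q(x).
\label{eq:split}
\end{equation}

Let $\sigma(x)$ be the value of $s$ after the first $j$ symbols of $\cG_k^{\ol{0}}$ have been applied to $x$. Define $h^R$, $h^L$ and $\ee$ by
\[
\sigma(v(h^R)) = 0, \qquad h^L = p(h^R), \qquad \ee = h^R - h^L .
\]
We will see that $\sigma$ is independent of $k$, that $h^R$ is unique, and that $\ee > 0$. The segment of $W^c$ from $v(h^L)$ to $v(h^R)$ is thickened to a convex set $\Phi$ by
\begin{align*}
H &= \{ x \in {\rm range}(P) \mid \sigma(x) = 0,\ \| q(x) \| \le Q_k \}, \\
\Phi &= \{ \gamma x + (1-\gamma) x' \mid x \in H,\ x' \in P(H),\ 0 \le \gamma < 1 \}.
\end{align*}
In \cite{Si18}, $Q_k$ is a constant times $\rho_{\rm max}^k$. We allow any $Q_k \ge 0$ with $Q_k = \cO(k^{-2})$. By ${\rm meas}$ we mean Lebesgue measure on the affine hull of $\Phi$.

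For $x \in \Phi$ let
\[
X_i = \begin{cases}
f^{\cG_{k+i}}(x), & s(x) \le 0, \\
f^{\cG_{k+i}^{\ol{0}}}(x), & s(x) \ge 0.
\end{cases}
\]
The return map is $F(x) = X_{\Delta k}$, where $\Delta k$ is the least integer $i \ge -k/2$ with $\sigma(X_i) > 0$. (The cut-off $-k/2$ makes precise the condition $i \gg -k$ of \cite{Si18}.) Finally, the bijection $\varphi : [h^L,h^R) \to [0,1)$ is defined by
\begin{equation}
\varphi(h) = \begin{cases}
(h - h^L)/\ee, & a < 0, \\
(h/\ee) \bmod 1, & a > 0.
\end{cases}
\label{eq:varphi}
\end{equation}

\subsection{The approximation theorem}
\label{sub:theorem}

Error terms below are uniform over the sector and over $x$.

\begin{theorem}
Suppose $\det(J) \ne 0$ and $\rho_{\rm max} < 1$. Let $\dl \ge 0$, and suppose that $(\kappa_{\dl} - \kappa_{\dl-1}) a > 0$ and that $\Sigma^+_{k,\dl}$ is well-defined for arbitrarily large $k$. Let $g$ have the parameters
\begin{equation}
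a_L = {\rm sgn}(\kappa_{\dl} \kappa_{\dl-1}) \frac{\tan\theta}{\tan\theta_{\rm min}}, \qquad
a_R = \frac{\tan\theta}{\tan\theta_{\rm max}}, \qquad
w = k^2 \delta .
\label{eq:params}
\end{equation}
Then for large $k$, at every point of $\Sigma^+_{k,\dl}$, there is a set $\Xi \subset \Phi$ with ${\rm meas}(\Xi)/{\rm meas}(\Phi) = \cO(1/k)$ such that, on $\Phi \setminus \Xi$,
\begin{equation}
F = v \circ \varphi^{-1} \circ g \circ \varphi \circ u + \cO(k^{-2}).
\label{eq:main}
\end{equation}
Moreover, let $x \in \Phi \setminus \Xi$ and $z = \varphi(u(x))$. If $a < 0$ then
\begin{equation}
F(x) = \begin{cases}
f^{\cG_{k+\Delta k}}(x), & z \le \zs, \\
f^{\cG_{k+\Delta k}^{\ol{0}}}(x), & z \ge \zs,
\end{cases}
\qquad \Delta k = \gl(z) - g(z).
\label{eq:itin}
\end{equation}
If $a > 0$ then the two words in (\ref{eq:itin}) change places, and
\begin{equation}
\Delta k = \lfloor \gl(z) - \zs \rfloor - \lfloor z - \zs \rfloor .
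\label{eq:itin2}
\end{equation}
\label{th:main}
\end{theorem}

For $a<0$ this is Theorem 5.2 of \cite{Si18}. For $a>0$, that theorem has the same (\ref{eq:params}) and (\ref{eq:main}), but it takes $\varphi(h) = (-h/\ee) \bmod 1$ and keeps (\ref{eq:itin}) unchanged. The proof given there treats only $a<0$, and the version stated for $a>0$ cannot hold. Indeed, Theorem \ref{th:main} shows that in the reversed coordinate $F$ is approximated by $z \mapsto -g(-z) \bmod 1$. This map has slope $a_R$ on $(0,1-\zs)$, whereas $g$ has slope $a_L$ on $(0,\zs)$. These intervals overlap when $\theta_{\rm min} < \theta < \theta_{\rm max}$, so the two approximations to $F$ differ by order $1/k$ on a fixed proportion of $\Phi$.

The hypotheses of Theorem \ref{th:main} are assumed from now on.

%=====================================================================
\section{Calculations at the shrinking point}
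\label{sec:algebra}

We first factorise $\cG_k$ in \S\ref{sub:words}. We then describe the eigenvectors in \S\ref{sub:edges} and use them to evaluate two multipliers in \S\ref{sub:chi}.

\subsection{Words}
\label{sub:words}

Let $\hat{\cX} = \cS_0 \cdots \cS_{n-d-1}$ and $\cW = \big( \cS^{\ol{\ell d}} \big)^{\dl} \cS \hat{\cX}$. The following lemma is a form of \cite[Lemmas 3.1 and 3.3]{Si18}.

\begin{lemma}
For $k > \dl$ we have $\cG_k = \cW \big( \cS^{(-d)} \big)^{k-\dl-1}$. Also $\cS^{(-d)} \cW = \cW^{\ol{0}\,\ol{j}} \cS^{(-d)}$.
\label{le:words}
\end{lemma}

\begin{proof}
Write $\cG_k = \cF[\tilde{\ell},\tilde{m},\tilde{n}]$. Then $n \tilde{m} = m \tilde{n} + 1$. Also $n \tilde{\ell} = \ell \tilde{n} + j$, because $n \ell^+ - \ell n^+$ lies in $[0,n)$ and is congruent to $\ell d$ modulo $n$. For $0 \le i < \tilde{n}$, reducing $n i \tilde{m} = i m \tilde{n} + i$ modulo $n \tilde{n}$ gives
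\[
n (i \tilde{m} \bmod \tilde{n}) = (i m \bmod n) \tilde{n} + i .
\]
So the $i^{\rm th}$ symbol of $\cG_k$ is $L$ exactly when either $(im \bmod n) < \ell$, or $(im \bmod n) = \ell$ and $i < j$. That is, $\cG_k = \big( \cS^{\ol{\ell d}} \big)^{\dl} \cS^{k-\dl} \hat{\cX}$. By (\ref{eq:shift}) we also have $\cW^{\ol{0}\,\ol{j}} = \cS^{(-d)} \big( \cS^{\ol{\ell d}} \big)^{\dl} \hat{\cX}$. Both claims now follow from $\cS \hat{\cX} = \hat{\cX} \cS^{(-d)}$.
\end{proof}

Since $f^R(x) - f^L(x) = s(x) C$, for any words $\cU'$ and $\cU''$ we have
\begin{equation}
f^{\cU' R\, \cU''}(x) - f^{\cU' L\, \cU''}(x) = s \big( f^{\cU'}(x) \big) M_{\cU''} C .
\label{eq:flip}
\end{equation}
The $j^{\rm th}$ symbol of $\cW^{\ol{0}}$ is $R$. Let $\cW''$ be the word that follows it. By (\ref{eq:flip}), the second part of Lemma \ref{le:words} becomes
\begin{equation}
f^{\cW}(P(x)) = P \big( f^{\cW^{\ol{0}}}(x) - \sigma(x) M_{\cW''} C \big).
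\label{eq:glue}
\end{equation}

\subsection{Eigenvectors}
\label{sub:edges}

For the rest of \S\ref{sec:algebra} we work at the shrinking point. Since $t_0 = t_{\ell d} = 0$, the sequence $\{y_i\}$ is also a cycle for $\cS$, for $\cS^{\ol{\ell d}}$ and, by (\ref{eq:shift}), for $\cS^{(-d)}$. Hence $\{y_i\}$ and $\{y_{i+d}\}$ are both $\cS$-cycles. Their differences $E_i = y_{i+d} - y_i$ satisfy $A_{\cS_i} E_i = E_{i+1}$, and they are nonzero because $e_1^\tr E_0 = t_d \ne 0$. So $E_i$ is an eigenvector of $M_{\cS^{(i)}}$ for the eigenvalue $1$.

Let the row vector $E_i^*$ be the corresponding left eigenvector with $E_i^* E_i = 1$. Then $E_{i+1}^* A_{\cS_i}$ is a left eigenvector with the same normalisation, so
\begin{equation}
A_{\cS_i} E_i = E_{i+1}, \qquad E_{i+1}^* A_{\cS_i} = E_i^* .
\label{eq:transport}
\end{equation}
The vectors of \S\ref{sub:shr} are $v_i = E_i/(t_{i+d} - t_i)$ and $u_i^\tr = (t_{i+d} - t_i) E_i^*$. In particular
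\[
\zeta = -E_{-d}/t_{-d}, \qquad \omega^\tr = -t_{-d} E_{-d}^* .
\]
The line $W^c$ passes through the fixed points $y_0 = v(0)$ and $y_{-d} = v(t_{-d})$ of $P$.

The effect of flipping the symbol $\cS_i$ is measured by $\psi_i = E_{i+1}^* C$. Equivalent forms of the next identities appear in \cite{SiMe10,Si17}.

\begin{lemma}
We have
\[
\psi_0 = -\frac{a}{c t_d}, \qquad
\psi_{(\ell-1)d} = \frac{a}{c t_{(\ell-1)d}}, \qquad
\psi_{\ell d} = \frac{t_{-d}}{t_{(\ell-1)d}} \psi_0 .
\]
In particular $a \psi_{\ell d} < 0$.
\label{le:psi}
\end{lemma}

\begin{proof}
Let $i = 0$ or $i = (\ell-1)d$. By (\ref{eq:shift}), flipping $\cS_i$ from $L$ to $R$ gives a shift of $\cS^{\ol{0}}$. The flip adds $b\, e_1^\tr$ to $M_{\cS^{(i)}}$, where $b = A_{\cS_{i+n-1}} \cdots A_{\cS_{i+1}} C$, and $E_i^* b = \psi_i$ by (\ref{eq:transport}). The singular matrix $I - M_{\cS^{(i)}}$ has adjugate $c E_i E_i^*$, so
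\[
a = \det \big( I - M_{\cS^{(i)}} - b\, e_1^\tr \big) = -c\, (e_1^\tr E_i)(E_i^* b) = -c\, (t_{i+d} - t_i) \psi_i .
\]
This gives the first two formulas. Next, by (\ref{eq:transport}),
\[
E_{i+1}^* E_{i+1-d} - E_i^* E_{i-d} = E_{i+1}^* (A_{\cS_{i-d}} - A_{\cS_i}) E_{i-d} .
\]
The left side sums to zero over a period. The right side equals $-t_{-d} \psi_0$ for $i = 0$, equals $t_{(\ell-1)d} \psi_{\ell d}$ for $i = \ell d$, and vanishes otherwise. This gives the third formula, and the sign follows from (\ref{eq:signs}).
\end{proof}

\subsection{Two multipliers}
\label{sub:chi}

Let $\chi_L = \omega^\tr M_{\cW} \zeta$ and $\chi_R = \omega^\tr M_{\cW^{\ol{0}}} \zeta$, and let $\sigma'$ be the slope of the affine function $\sigma \circ v$.

\begin{lemma}
We have $\sigma' < 0$, $(\chi_L - \chi_R) a > 0$, and
\begin{equation}
\chi_L = \frac{{\rm sgn}(\kappa_{\dl})}{|\tan\theta_{\dl}|}, \qquad
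\chi_R = \frac{{\rm sgn}(\kappa_{\dl-1})}{|\tan\theta_{\dl-1}|} .
\label{eq:chi}
\end{equation}
\label{le:chi}
\end{lemma}

\begin{proof}
Differentiate (\ref{eq:glue}) in the direction $\zeta$ and multiply by $\omega^\tr$. Since $E_{-d}^* M_{\cW''} = E_{\ell d+1}^*$, we obtain $\chi_L - \chi_R = t_{-d} \psi_{\ell d}\, \sigma'$. By Lemma \ref{le:psi}, the two claimed inequalities are therefore equivalent. Also, by (\ref{eq:transport}),
\[
\chi_L = E_{-d}^* M_{\cW} E_{-d} = E_0^* M_{\cS^{\ol{\ell d}}}^{\dl} E_{-d} = -\frac{t_{-d}}{t_d} \kappa_{\dl} .
\]

If $\dl \ge 1$ then $\cW^{\ol{0}} = \cS^{(-d)} \big( \cS^{\ol{\ell d}} \big)^{\dl-1} \cS \hat{\cX}$, so in the same way $\chi_R = -\frac{t_{-d}}{t_d} \kappa_{\dl-1}$. Then $(\chi_L - \chi_R) a > 0$ by hypothesis.

If $\dl = 0$, the first $j$ symbols of $\cW^{\ol{0}}$ are those of $\cS^{(-d)}$, and they carry $E_{-d}$ to $E_{(\ell-1)d}$. The remaining symbols are those of $\cS$, and they pull $E_{-d}^*$ back to $E_{\ell d}^*$. Hence
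\[
\sigma' = \frac{t_{(\ell-1)d}}{t_{-d}} < 0, \qquad
\chi_R = E_{\ell d}^* E_{(\ell-1)d} = -\frac{t_{(\ell-1)d}}{t_{(\ell+1)d}} \kappa_{-1} .
\]
In both cases (\ref{eq:chi}) follows from (\ref{eq:signs}) and (\ref{eq:kappa}).
\end{proof}

%=====================================================================
\section{A time coordinate on the centre manifold}
\label{sec:time}

In this section $r > 0$ is small, and $\theta$ lies in a fixed compact arc of the quadrant that contains $[\theta_{\rm min},\theta_{\rm max}]$ in its interior. We find the speed along $W^c$ in \S\ref{sub:speed}, and use it to describe a complete passage in \S\ref{sub:passage}.

\subsection{Speed and time}
\label{sub:speed}

The speed of leftward motion along $W^c$ is the affine function $V(h) = h - p(h)$. It vanishes identically at the shrinking point, so $V$ and its slope $1-\lambda$ are $\cO(r)$. The first formula below is equation (A.9) of \cite{Si17}.

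\begin{lemma}
$V(0) = t_{-d}\, r |\sin\theta| + \cO(r^2)$ and $V(t_{-d}) = t_{-d}\, r |\cos\theta| + \cO(r^2)$.
\label{le:speed}
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be the $\cS^{\ol{0}}$-cycle, so that $u(x_0) = \cO(r)$ and $u(x_{-d}) = t_{-d} + \cO(r)$. By (\ref{eq:shift}), $x_0$ is fixed by the word obtained from $\cS^{(-d)}$ by changing the symbol $\cS_{(\ell-1)d} = L$ to $R$. Its orbit reaches this symbol with $s = \nu$. Likewise $x_{-d}$ is fixed when the symbol $\cS_0 = L$ is changed to $R$, and its orbit reaches this symbol with $s = \eta$. Since $V(u(x)) = \omega^\tr (x - P(x))$, equations (\ref{eq:flip}) and (\ref{eq:transport}) give
\[
V(u(x_0)) = -t_{-d} \psi_{(\ell-1)d}\, \nu + \cO(r^2), \qquad
V(u(x_{-d})) = -t_{-d} \psi_0\, \eta + \cO(r^2).
\]
Now substitute Lemma \ref{le:psi} and (\ref{eq:polar}).
\end{proof}

At the shrinking point $\sigma(y_0) = t_{\ell d} = 0$ and $\sigma' < 0$. So $h^R$ is well-defined, $h^R = \cO(r)$, and
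\[
\ee = V(h^R) = t_{-d}\, r |\sin\theta| + \cO(r^2) > 0 .
\]

By Lemma \ref{le:speed}, $V/r$ is bounded below by a positive constant on a fixed neighbourhood of $[0,t_{-d}]$. Since $V(p(h)) = \lambda V(h)$, the interval $\{ V > 0 \}$ is invariant under $p$. On this interval we define the increasing function
\[
\tau(h) = \frac{\lambda-1}{\ln\lambda} \int_0^h \frac{d h'}{V(h')} ,
\]
where the prefactor is $1$ if $\lambda = 1$. Integrating from $h$ to $p(h)$ gives the exact identity
\begin{equation}
\tau(p(h)) = \tau(h) - 1 .
\label{eq:abel}
\end{equation}
Lemma \ref{le:speed} also gives
\begin{equation}
\ee \tau'(h) = \begin{cases}
1 + \cO(r), & h = \cO(r), \\
|\tan\theta| + \cO(r), & h = t_{-d} + \cO(r).
\end{cases}
\label{eq:tauprime}
\end{equation}
As $\tau$ is increasing and $\tau(0) = 0$, it follows that
\begin{equation}
\tau(h) = h/\ee + \cO(r) \quad \text{whenever $h/\ee$ or $\tau(h)$ is $\cO(1)$.}
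\label{eq:local}
\end{equation}

\subsection{One passage}
\label{sub:passage}

Since $s(x^{\rm int}) = 0$, the words $\cW$ and $\cW^{\ol{0}}$ send $x^{\rm int}$ to the same point. Let $h_*$ be the value of $u$ at this point. At the shrinking point $f^{\cW}(y_0) = y_{-d}$, so $h_* = t_{-d} + \cO(r)$. We define the {\em transit time} $D$ and two slopes by
\[
D = \tau(h_*) + \dl + 1, \qquad
\alpha_L = \chi_L |\tan\theta|, \qquad
\alpha_R = \chi_R |\tan\theta| .
\]
By Lemma \ref{le:chi}, the numbers $\alpha_L$, $\alpha_R$ and $\alpha_R - \alpha_L$ are bounded and bounded away from zero. Because $V$ is $C^2$ and vanishes at $r = 0$, the function $V/r$ is $C^1$ in $(h,r)$ up to $r = 0$. Hence so is $r \tau$, and therefore
\begin{equation}
\text{$r D$ is a Lipschitz function of $r$, uniformly in $\theta$.}
\label{eq:lip}
\end{equation}

\begin{lemma}
Let $x = v(\ee Z) + \cO(r^2)$ with $Z = \cO(1)$. Then, uniformly for $i > \dl$,
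\begin{align*}
\tau \big( u \big( f^{\cG_i}(x) \big) \big) &= D - i + \alpha_L Z + \cO(r), \\
\tau \big( u \big( f^{\cG_i^{\ol{0}}}(x) \big) \big) &= D - i + \alpha_R Z + \cO(r).
\end{align*}
\label{le:passage}
\end{lemma}

\begin{proof}
We have $u(f^{\cW}(x)) = h_* + \chi_L \ee Z + \cO(r^2)$. By (\ref{eq:tauprime}), the value of $\tau$ at this point is $\tau(h_*) + \alpha_L Z + \cO(r)$. By Lemma \ref{le:words}, (\ref{eq:split}) and (\ref{eq:abel}), the rest of $\cG_i$ subtracts exactly $i - \dl - 1$. The second formula follows in the same way from $\cW^{\ol{0}}$.
\end{proof}

The transverse directions contract. Fix $\rho \in (\rho_{\rm max},1)$. In a suitable fixed norm, $\| M (I - \zeta \omega^\tr) \| < \rho$ for all small $r$. So by (\ref{eq:split}) and Lemma \ref{le:words}, for all $x \in \mathbb{R}^N$,
\begin{equation}
q \big( f^{\cG_i}(x) \big),\ q \big( f^{\cG_i^{\ol{0}}}(x) \big) = \cO \big( \rho^i (1 + \|x\|) \big).
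\label{eq:contract}
\end{equation}

In \cite[Lemma 4.3]{Si18} the identity behind (\ref{eq:glue}) is used to show that $F$ is continuous on a cylinder. It also locates the fundamental domain.

\begin{lemma}
$-h^L/\ee = z^* + \cO(r)$, where $z^* = (\alpha_R - 1)/(\alpha_R - \alpha_L)$.
\label{le:kink}
\end{lemma}

\begin{proof}
At $x = v(h^R)$, equation (\ref{eq:glue}) reads $f^{\cW}(v(h^L)) = P \big( f^{\cW^{\ol{0}}}(v(h^R)) \big)$. Apply $\tau \circ u$ and use Lemma \ref{le:passage} to obtain
\[
\alpha_L h^L/\ee = \alpha_R h^R/\ee - 1 + \cO(r).
\]
Now substitute $h^R = h^L + \ee$.
\end{proof}

%=====================================================================
\section{The skew sawtooth map}
\label{sec:return}

In \S\ref{sub:params} we express $\alpha_L$, $\alpha_R$ and $D$ in terms of the parameters (\ref{eq:params}). We then prove Theorem \ref{th:main} in \S\ref{sub:proof}. By (S1) and (S2), both $r$ and $\ee$ are now of exact order $1/k$.

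\subsection{The parameters}
\label{sub:params}

We begin on the boundaries of the mode-locking region; compare \cite[Lemma 3.6]{Si18}. Let $\beta = (\alpha_R - 1)(1 - z^*)$.

\begin{lemma}
On the first boundary, $x_0 = v(0) + \cO(\rho^k)$ and $D = k + \cO(1/k)$. On the second boundary, $x_{-n} = v(h^R) + \cO(\rho^k)$ and $D = k - \beta + \cO(1/k)$.
\label{le:boundary}
\end{lemma}

\begin{proof}
On the first boundary, $x_0$ is a fixed point of $f^{\cG_k}$ on the hyperplane $s = 0$. By Lemma \ref{le:words}, $\cG_k^{(-n)} = \cG_k^{\ol{0}\,\ol{j}}$, so every $\cG_k$-cycle satisfies
\begin{equation}
\sigma(x_{-n}) = s(x_{j-n}).
\label{eq:sigmas}
\end{equation}
On the second boundary this vanishes, so by (\ref{eq:flip}) $x_{-n}$ is a fixed point of $f^{\cG_k^{\ol{0}}}$ on the hyperplane $\sigma = 0$.

Both hyperplanes are uniformly transverse to $W^c$. So in either case the fixed point $x$ lies within $\cO(\|q(x)\|)$ of $v(\ee Z)$, where $Z = 0$ or $Z = h^R/\ee$ respectively. By (\ref{eq:contract}), $q(x) = \cO(\rho^k (1 + \|q(x)\|))$, and hence $q(x) = \cO(\rho^k)$. Lemma \ref{le:passage} and (\ref{eq:local}) now give $Z = D - k + \alpha Z + \cO(1/k)$, with $\alpha = \alpha_L$ or $\alpha_R$ respectively. In the second case $Z = 1 - z^* + \cO(1/k)$ by Lemma \ref{le:kink}.
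\end{proof}

\begin{lemma}
$(\alpha_L,\alpha_R)$ equals $(a_L,a_R)$ if $a < 0$, and $(a_R,a_L)$ if $a > 0$.
\label{le:slopes}
\end{lemma}

\begin{proof}
We have $(\alpha_L - \alpha_R) a > 0$ and $|a_L| \le a_R$, so it is enough to show that $\{ \alpha_L, \alpha_R \} = \{ a_L, a_R \}$. This is immediate from (\ref{eq:chi}) if $\kappa_{\dl}$ and $\kappa_{\dl-1}$ are both positive, or if $\theta_{\rm min} = \theta_{\rm max}$.

Otherwise $\alpha_L$ and $\alpha_R$ have opposite signs and moduli $|a_L|$ and $a_R$ in some order. We must show that the one with modulus $a_R$ is positive. This does not depend on $\theta$, so fix $\theta \in (\theta_{\rm min},\theta_{\rm max})$, where $|a_L| < 1$. Consider the admissible cycle of (S3). The word $\cG_k$ has $L$ at the indices $0$ and $j-n$, and $R$ at the indices $-n$ and $j$. We use Lemma \ref{le:boundary} and omit errors $\cO(\rho^k)$.
\begin{itemize}
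\item If the cycle is on the second boundary, then $x_{-n} = v(h^R)$ and $x_0 = v(h^L)$. Admissibility gives $h^L \le 0 \le h^R$.
\item If it is on the first boundary, then $x_0 = v(0)$ and $x_{-n} = f^{\cG_{k-1}}(x_0) = v(p^{-1}(0))$. Admissibility and (\ref{eq:sigmas}) give $\sigma(x_{-n}) \le 0 \le s(x_j) = \sigma(x_0)$. Since $\sigma \circ v$ is decreasing, $0 \le h^R \le p^{-1}(0)$, and again $h^L \le 0 \le h^R$.
\end{itemize}
Letting $k \to \infty$ in Lemma \ref{le:kink} gives $0 \le z^* \le 1$, which says that $1$ lies between $\alpha_L$ and $\alpha_R$. So the positive slope is at least $1$, and its modulus is $a_R$.
\end{proof}

By (S2) we have $a_L \le 1 + \cO(1/k)$ and $a_R \ge 1 - \cO(1/k)$ in the sector. So $\zs$ is within $\cO(1/k)$ of $[0,1]$, and $(1-a_L)\zs \ge -\cO(1/k)$.

\begin{lemma}
Throughout $\Sigma^+_{k,\dl}$,
\[
D - k = \begin{cases}
w + \cO(1/k), & a < 0, \\
w + (1-a_L)\zs + \cO(1/k), & a > 0.
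\end{cases}
\]
\label{le:w}
\end{lemma}

\begin{proof}
Fix $\theta$ and let $r'$ be the radius of either boundary, so that $D(r') = k + \cO(1)$. By (\ref{eq:lip}), $r D(r) = r' D(r') + \cO(|r - r'|)$ for all small $r$. That is,
\begin{equation}
D(r) - D(r') = \frac{r' - r}{r} \big( k + \cO(1) \big).
\label{eq:Ddiff}
\end{equation}
In particular the inner boundary is the one with the larger value of $D$, so Lemma \ref{le:boundary} gives
\[
D(r_k) = k + \max(0,-\beta) + \cO(1/k).
\]
By Lemma \ref{le:slopes}, $\beta = (1-a_L)\zs$ if $a<0$, and $\beta = -(1-a_L)\zs$ if $a>0$. Finally, (\ref{eq:Ddiff}) with $r' = r_k$ and $r = (1 - k\delta) r_k$ gives $D(r) - D(r_k) = k^2 \delta + \cO(1/k)$.
\end{proof}

\subsection{The approximation}
\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Points of $H$ are within $\cO(k^{-2})$ of $v(h^R)$, and points of $P(H)$ are within $\cO(k^{-2})$ of $v(h^L)$. So every $x \in \Phi$ is within $\cO(k^{-2})$ of the segment that joins these two points. For $x \in \Phi$ put
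\[
Z = \frac{u(x)}{\ee}, \qquad
\alpha = \begin{cases} \alpha_L, & Z \le 0, \\ \alpha_R, & Z > 0, \end{cases} \qquad
Y = D - k + \alpha Z - \frac{h^L}{\ee} .
\]
Both $Z$ and $Y$ are $\cO(1)$. Let $\Xi$ be the set of $x \in \Phi$ for which $Z$ is within $c_0/k$ of one of $0$, $h^L/\ee$, $h^R/\ee$, or $Y$ is within $c_0/k$ of an integer. The constant $c_0$ is chosen large compared with the implied constants in Steps 2 and 3, which do not depend on it. Outside $\Xi$ we have $h^L < u(x) < h^R$, so $z = \varphi(u(x))$ is defined.

\myStep{1} We bound the measure of $\Xi$. Write ${\rm meas}(\Phi) = \int A(h)\,dh$, where $A(h)$ is the suitably normalised measure of the section $\Phi \cap \{ u = h \}$. One of $h^L$ and $h^R$ differs from $h$ by at least $\ee/2$. The closure of $\Phi$ contains the cone over the section with apex at the corresponding point $v(h^L)$ or $v(h^R)$. Hence
\[
A(h) \le \frac{2N}{\ee}\, {\rm meas}(\Phi).
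\]
Since $\alpha_L$ and $\alpha_R$ are bounded away from zero, $u(\Xi)$ is covered by $\cO(1)$ intervals of length $\cO(\ee/k)$. Thus ${\rm meas}(\Xi)/{\rm meas}(\Phi) = \cO(1/k)$.

\myStep{2} We find $F(x)$. Since $s(x) = \ee Z + \cO(k^{-2})$, the signs of $s(x)$ and $Z$ agree unless $Z = \cO(1/k)$, in which case the choice of $\alpha$ changes $Y$ only by $\cO(1/k)$. So Lemma \ref{le:passage} and (\ref{eq:local}) give, for $i = \cO(1)$,
\begin{equation}
u(X_i) = h^L + \ee \big( Y - i + \cO(1/k) \big).
\label{eq:uX}
\end{equation}
By (\ref{eq:abel}), $u(X_i)$ decreases with $i$. For all $i \ge -k/2$, (\ref{eq:contract}) gives $q(X_i) = \cO(\rho^{k/2})$, and so
\[
\sigma(X_i) = \sigma' \big( u(X_i) - h^R \big) + \cO(\rho^{k/2}).
\]
Here the slope $\sigma'$ is negative and bounded away from zero, by Lemma \ref{le:chi} and continuity. It follows that $\Delta k$ exists and is $\cO(1)$ for every $x \in \Phi$.

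Now let $x \notin \Xi$. By (\ref{eq:uX}), $u(X_i) < h^R - \ee/k$ for $i = \lfloor Y \rfloor$. Also $u(X_i) > h^R + \ee/k$ for $i = \lfloor Y \rfloor - 1$, and hence for all smaller $i$. Therefore, with $\{ Y \} = Y - \lfloor Y \rfloor$,
\begin{equation}
\Delta k = \lfloor Y \rfloor, \qquad
F(x) = v \big( h^L + \ee \{ Y \} \big) + \cO(k^{-2}).
\label{eq:FY}
\end{equation}
The word used is $\cG_{k+\Delta k}$ if $Z < 0$, and $\cG_{k+\Delta k}^{\ol{0}}$ if $Z > 0$.

\myStep{3} We compare $Y$ with $\gl(z)$, for $x \notin \Xi$. Let $z_0 = 0$ if $a<0$, and $z_0 = \zs$ if $a>0$. We claim that $\varphi(h^L) \equiv z_0 + \cO(1/k)$ modulo $1$, and that
\begin{equation}
Y = \gl(z) - z_0 - \lfloor z - z_0 \rfloor + \cO(1/k).
\label{eq:Y}
\end{equation}
We use Lemmas \ref{le:kink}, \ref{le:slopes} and \ref{le:w}, and write $\approx$ for equality up to $\cO(1/k)$.

If $a<0$ then $\varphi(h^L) = 0$ and $-h^L/\ee \approx \zs$, so $Z \approx z - \zs$. Thus $Z<0$ exactly when $z < \zs$, and
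\[
Y \approx w + \alpha (z - \zs) + \zs = \gl(z).
\]

If $a>0$ then $z^* = 1 - \zs$, so $h^L/\ee \approx \zs - 1$ and $h^R/\ee \approx \zs$. Also $Y \approx w + 1 - a_L \zs + \alpha Z$. For $Z>0$ we have $z = Z$, $-1 < z - \zs < 0$ and $\alpha = a_L$, so
\[
Y \approx w + 1 + a_L (z - \zs) = \gl(z) - \zs + 1 .
\]
For $Z<0$ we have $z = Z+1$, $0 < z - \zs < 1$ and $\alpha = a_R$. Since $a_L \zs + a_R (1-\zs) = 1$,
\[
Y \approx w + a_R (z - \zs) = \gl(z) - \zs .
\]
This proves the claim, and shows that the words in Step 2 are the ones stated in the theorem.

Since $Y$ is at least $c_0/k$ from every integer, the error in (\ref{eq:Y}) does not affect its integer part. So $\Delta k = \lfloor \gl(z) - z_0 \rfloor - \lfloor z - z_0 \rfloor$, which is (\ref{eq:itin}) for $a<0$ and (\ref{eq:itin2}) for $a>0$. For the same reason,
\[
\varphi^{-1}(g(z)) = h^L + \ee \big\{ g(z) - \varphi(h^L) \big\} = h^L + \ee \{ Y \} + \cO(k^{-2}).
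\]
Together with (\ref{eq:FY}), this is (\ref{eq:main}).
\end{proof}

%=====================================================================
\section{Discussion}
\label{sec:conc}

The reduction to a skew sawtooth map is contained in Lemma \ref{le:passage}. In the time coordinate each branch of the return map is affine up to $\cO(r)$, and the length of the word enters only through an integer translation. The mode-locking region serves to fix the origin of $w$ and, when the slopes have opposite signs, to identify the positive one.

The sign of $a$ decides which branch is the steeper. When $a<0$, the displacement of the lifted map is smallest at the switching manifold. When $a>0$, it is smallest where the two ends of the fundamental domain are glued together. In both cases $w$ is this smallest displacement. This is why (\ref{eq:varphi}) involves a rotation of the circle for $a>0$, and not a reflection.

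As in \cite{Si18}, the map $F$ is a composition of $f^L$ and $f^R$ along prescribed words, and the theorem does not assert that these words are admissible for every $x \in \Phi$. Conditions at the shrinking point that guarantee this would be of interest. The invariance of $\Phi$ and the topology of the attracting set are separate results, found in \cite[\S 4]{Si18}, and were not used here.

\begin{thebibliography}{99}

\bibitem{DiBu08}
M.~di Bernardo, C.J.~Budd, A.R.~Champneys and P.~Kowalczyk.
{\em Piecewise-smooth Dynamical Systems. Theory and Applications.}
Springer, 2008.

\bibitem{YaHa87}
W.-M.~Yang and B.-L.~Hao.
How the Arnol'd tongues become sausages in a piecewise linear circle map.
{\em Commun. Theor. Phys.}, 8:1--15, 1987.

\bibitem{SiMe09}
D.J.W.~Simpson and J.D.~Meiss.
Shrinking point bifurcations of resonance tongues for piecewise-smooth, continuous maps.
{\em Nonlinearity}, 22:1123--1144, 2009.

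\bibitem{SiMe10}
D.J.W.~Simpson and J.D.~Meiss.
Resonance near border-collision bifurcations in piecewise-smooth, continuous maps.
{\em Nonlinearity}, 23:3091--3118, 2010.

\bibitem{Si17}
D.J.W.~Simpson.
The structure of mode-locking regions of piecewise-linear continuous maps: I. Nearby mode-locking regions and shrinking points.
{\em Nonlinearity}, 30:382--444, 2017. arXiv:1510.01416.

\bibitem{Si18}
D.J.W.~Simpson.
The structure of mode-locking regions of piecewise-linear continuous maps: II. Skew sawtooth maps.
{\em Nonlinearity}, 31:1905--1939, 2018. arXiv:1612.03968.

\bibitem{CaGa96}
D.K.~Campbell, R.~Galeeva, C.~Tresser and D.J.~Uherka.
Piecewise linear models for the quasiperiodic transition to chaos.
{\em Chaos}, 6:121--154, 1996.

\bibitem{NePa83}
S.~Newhouse, J.~Palis and F.~Takens.
Bifurcations and stability of families of diffeomorphisms.
{\em Publ. Math. IH\'ES}, 57:5--71, 1983.

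\bibitem{Pa13}
K.~Parkhe.
One-parameter families of circle diffeomorphisms with strictly monotone rotation number.
{\em Proc. Amer. Math. Soc.}, 141:4327--4337, 2013.

\bibitem{GlMa25}
P.~Glendinning, S.~Ma and J.~Montaldi.
Piecewise linear circle maps and conjugation to rigid rational rotations.
arXiv:2505.13689, 2025.

\bibitem{Gl25}
P.~Glendinning.
Scaling of the rotation number for perturbations of rational rotations.
arXiv:2506.19508, 2025.

\end{thebibliography}

\end{document}
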